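\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\inv}{\sqsubseteq}

\begin{document}

\title[A converse to Mackey's theorem]
{On a converse to Mackey's theorem for actions of Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be arbitrary Polish groups, and let $G^\sharp$ be the
countable power of the group of convergent sequences in $G$. We prove that
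every orbit equivalence relation of $G^\sharp$ is Borel reducible to one of
$H$ if and only if $G^\sharp$ is a topological factor-group of a closed
subgroup of $H$. The same is true with $G^\sharp$ replaced by any separable
Banach space isomorphic to its square. We deduce a description of the Polish
groups, and of the Banach spaces, whose actions classify all abelian orbit
equivalence relations. This answers a question of Gao and Pestov, positively
for $\ell_p$ and negatively for $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

There are two natural senses in which a Polish group $H$ can be at least as
large as a Polish group $G$. The first is algebraic. One says that $G$ is
{\it involved} in $H$, and we write $G\inv H$, if some closed subgroup of $H$
admits a continuous homomorphism onto $G$. Such a homomorphism is
automatically open. The relation $\inv$ is transitive and is preserved by
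products.

The second sense is dynamical. For a Borel $H$-space $Y$, let $E^Y_H$ be the
orbit equivalence relation. An equivalence relation $E$ on a standard Borel
space $X$ is {\it classifiable by} $H$ if it is Borel reducible to some
$E^Y_H$, that is, if there is a Borel map $f\colon X\to Y$ with
\[ xEx'\iff f(x)\,E^Y_H\,f(x'). \]
We write $G\preceq H$ if the orbit equivalence relations of all Borel
$G$-spaces are classifiable by $H$. This is the comparison of
{\it classification strength}, in the terminology of Allison \cite{Al1}.

By a theorem of Mackey and Hjorth, $G\inv H$ implies $G\preceq H$. This is
how Gao and Pestov \cite{GP} showed that all abelian orbit equivalence
relations are classifiable by $\ell_1$, by $C([0,1])$ and by the unitary
group: each of these groups involves every abelian Polish group. It is
natural to ask whether there is any other way to obtain such a result. A
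Borel reduction is only required to respect orbits, and it may ignore the
structure of the acting group to a striking extent. For instance, every
countable group $G$ satisfies $G\preceq c_0$. (See Wang \cite{Wa}, who also
records earlier announcements by Frisch and Shinko, and compare \cite{Al2}.)

We show that involvement is nevertheless the only mechanism, once the acting
group is enlarged in a simple way. Let $c(G)$ be the Polish group of
convergent sequences in $G$ with the topology of uniform convergence, and put
\[ G^\sharp=c(G)^{\N}. \]
This group contains $G$ as a closed subgroup. It is abelian, or
non-archimedean, or has a compatible two-sided invariant metric, whenever the
same is true of $G$.

\vskip .3cm
\noindent{\bf Theorem \ref{main}. }
{\it For all Polish groups $G$ and $H$, one has $G^\sharp\preceq H$ if and
only if $G^\sharp\inv H$. If $G^\sharp$ is not involved in $H$, then some
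Borel orbit equivalence relation of $G^\sharp$ is not classifiable by $H$.}
\vskip .3cm

No assumption is made on either group, or on the actions of $H$. For many
groups the enlargement is unnecessary. In particular, if $V$ is a separable
Banach space isomorphic to $V\oplus V$, then $V\preceq H$ and $V\inv H$ are
equivalent for every Polish group $H$ (Theorem \ref{banach}).

The closest result in the literature concerns the infinite symmetric group.
It follows from Hjorth's work on Vaught's conjecture \cite{Hj2} that
$S_\infty\preceq H$ implies $S_\infty\inv H$, and Allison \cite{Al1} proved a
sharper statement for non-archimedean $H$. For other groups, lower bounds on
classification strength usually come from particular dynamical obstructions,
such as turbulence \cite{Hj1} and the conditions in \cite{LP,AP}. The coset
relations $G^\N/c(G)$ have been studied by Ding and Zheng \cite{DZ}, who
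extract continuous homomorphisms from reductions between two such relations
in the locally compact abelian case.

As an application, we find that a Polish group classifies all abelian orbit
equivalence relations exactly when it involves $\ell_1$. At the end of
\cite{GP} it is asked whether the translation action of $\ell_p$, $p>1$, or of
$c_0$, on its closed subsets is universal among abelian Polish group actions.
We decide this for every separable Banach space, in terms of spreading models
(Theorem \ref{universal}). The answer is yes for $\ell_p$, $p<\infty$, while
no action of $c_0$ is universal.

Our two tools are Baire category and the fact that well-foundedness is not an
analytic condition. In Section \ref{frames} we extract from a reduction of a
free translation action a countable object, called a frame. We also show that
a frame for an action with a kernel forces the kernel to be involved in $H$.
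In Section \ref{trees} we construct actions indexed by trees, which are free
for well-founded trees and have a large kernel otherwise. Since the existence
of a frame is an analytic condition, it spills over from the first kind of
action to the second. Section \ref{basic} contains the Banach space
constructions, and the results on Borel reducibility are collected in Section
\ref{borel}. Standard descriptive set theory is used as in \cite{Ke}.

\section{Frames of homomorphisms\label{frames}}

In this section $A$, $X$ and $H$ are Polish groups, and $r\colon A\to X$ is a
continuous homomorphism. The group $A$ acts on $X$ by $ax=r(a)x$, and we
denote the orbit equivalence relation by $E_r$. If $r$ is injective, then
$r(A)$ is a Borel set, so $E_r$ is Borel. Let $p\colon A\times H\to A$ be the
projection.

\begin{definition}\label{framedef}
An {\it $H$-frame} for $r$ is a countable subset $M$ of the group $A\times H$
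which contains the identity and has the following properties.
\begin{enumerate}
\item[(F1)] The set $p(M)$ is dense in $A$, and $p(M\cap N)$ is somewhere
dense in $A$ for every open $N\subseteq A\times H$ that meets $M$.
\item[(F2)] Let $N\subseteq A\times H$ be open, $m\in M$, and
$Nm\cap M\neq\emptyset$. Then $rp(m)$ has an open neighborhood $O$ in $X$
such that $Nm'\cap M\neq\emptyset$ for all $m'\in M$ with $rp(m')\in O$.
\item[(F3)] For every neighborhood $U$ of $1_A$ there are open neighborhoods
$O$ of $1_X$ and $W$ of $1_H$ such that $a\in U$ whenever $(a,h)\in M$,
$r(a)\in O$ and $h\in W$.
\end{enumerate}
\end{definition}

Notice that no action of $H$ occurs in the definition.

\subsection{From a reduction to a frame}
Suppose that $f\colon X\to Y$ is a Borel reduction of $E_r$ to $E^Y_H$. By
\cite[Theorem 5.2.1]{BK} we may assume that $Y$ is Polish and the action of
$H$ is continuous. Each orbit $Hy$ has a second topology, the Polish
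{\it quotient topology} of $H/H_y$, where $H_y$ is the stabilizer. It is
finer than the topology inherited from $Y$ and, by the Lusin--Souslin
theorem, has the same Borel sets. Fix a countable dense subgroup $\Gamma$ of
$A$.

The following is a form of the orbit continuity lemma of Hjorth. (Cf.\
\cite[Lemma 3.17]{Hj1}, \cite[Lemma 2.5]{LP} and \cite[Section 2]{Al1}.) We
include the short proof.

\begin{lemma}\label{orbit}
There is a $\Gamma$-invariant dense $G_\delta$ set $C\subseteq X$ such that:
\begin{enumerate}
\item[(a)] $f$ is continuous on $C$;
\item[(b)] for $\gamma\in\Gamma$ and open $W\subseteq H$, the set
$\{x\in C: f(\gamma x)\in Wf(x)\}$ is open in $C$;
\item[(c)] for $x\in C$ and every neighborhood $W$ of $1_H$, the set
$\{a\in A: f(ax)\in Wf(x)\}$ is comeager in some neighborhood of $1_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_1$ consist of all $x\in X$ with the property in (c). It is analytic,
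since category quantifiers preserve analyticity \cite[Theorem 29.22]{Ke}. For
any $x\in X$, the map $a\mapsto f(ax)$ is Borel from $A$ to $Hf(x)$ with the
quotient topology. So it is continuous on a comeager subset of $A$, and
$ax\in C_1$ for every $a$ in that subset. By the Kuratowski--Ulam theorem,
$a^{-1}C_1$ is comeager for some $a$. Hence $C_1$ is comeager.

The sets $\{x\in X:f(\gamma x)\in Wf(x)\}$, for $\gamma\in\Gamma$ and $W$ in
a countable base, are analytic and thus have the Baire property. Choose a
dense $G_\delta$ subset of $X$, contained in $C_1$, on which $f$ is
continuous and in which all these sets are relatively open. Let $C$ be the
intersection of its $\Gamma$-translates.
\end{proof}

\begin{theorem}\label{getframe}
If $r$ is injective and $E_r$ is classifiable by $H$, then $r$ has an
$H$-frame.
\end{theorem}

\begin{proof}
Take $f$ and $C$ as above, fix $x_0\in C$, and put $y_0=f(x_0)$. Let $Y_0$ be
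the orbit $Hy_0$ with the quotient topology. The set
\[ D=\{a\in A: ax_0\in C\} \]
is $G_\delta$ and satisfies $\Gamma D=D$. It contains $\Gamma$, so it is
comeager. Define $\psi\colon D\to Y_0$ by $\psi(a)=f(ax_0)$.

\smallskip
{\it Step 1: $\psi$ is continuous.} Let $a\in D$, and let $Q\subseteq Y_0$ be
an open neighborhood of $\psi(a)$. By (c), $\psi^{-1}(Q)$ is comeager in an
open neighborhood $U$ of $a$. If some $a'\in U\cap D$ had
$\psi(a')\notin\overline Q$, then the disjoint set
$\psi^{-1}(Y_0\setminus\overline Q)$ would likewise be comeager near $a'$,
which is impossible. Thus $\psi(U\cap D)\subseteq\overline Q$, and continuity
follows from the regularity of $Y_0$.

\smallskip
{\it Step 2: a second topology on $D$.} The map $a\mapsto(ax_0,\psi(a))$ is
continuous on $D$, and it is injective because $r$ is. Since $f$ is a
reduction, its range equals
\[ \{(x,y)\in C\times Y_0: f(x)=y\}. \]
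By (a), this is a closed subset of the Polish space $C\times Y_0$. Pulling
back its topology, we obtain a Polish topology $\tau$ on $D$, coarser than
the one inherited from $A$.

Left translation by any $\gamma\in\Gamma$ is $\tau$-continuous. Indeed, let
$a_i\to a$ in $\tau$, and write $x_i=a_ix_0$, $x=ax_0$. Then $x_i\to x$, and
$f(x_i)=w_if(x)$ for some $w_i\to1_H$. Choose $h$ with $hf(x)=f(\gamma x)$.
By (b) there are $h_i\to h$ with $h_if(x_i)=f(\gamma x_i)$. Therefore
\[ f(\gamma x_i)=h_iw_ih^{-1}f(\gamma x)\longrightarrow f(\gamma x)
\quad\text{in } Y_0. \]
Also $\gamma x_i\to\gamma x$, so $\gamma a_i\to\gamma a$ in $\tau$. Thus
$\Gamma$ acts on $D$ by $\tau$-homeomorphisms.

\smallskip
{\it Step 3: every neighborhood of $1_A$ contains a $\tau$-neighborhood of
$1_A$.} We adapt the category argument behind the theorem of Effros
\cite{Ef}. Closures in this step are taken in $A$. Let $U\subseteq A$ be open
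and non-empty. The $\Gamma$-translates of $U\cap D$ cover $D$, and so
\begin{equation}\label{nonmeager}
U\cap D\ \text{ is not $\tau$-meager.}
\end{equation}
The set $U\cap D$ is $\tau$-analytic, hence $\tau$-comeager in some non-empty
$\tau$-open set $\Omega\subseteq D$. The set $\Omega\setminus\overline U$ is
$\tau$-meager, and it is relatively open in $D$ for the topology of $A$. By
(\ref{nonmeager}), which holds for every non-empty open set, it is empty.
Thus $\Omega\subseteq\overline U$. Being relatively open in $D$, the set
$\Omega$ contains some $\gamma\in\Gamma$. Then $\gamma^{-1}\Omega$ is a
$\tau$-neighborhood of $1_A$ contained in $\overline U^{\,-1}\overline U$.
This last set can be made arbitrarily small by the choice of $U$.

\smallskip
{\it Step 4: the frame.} Put
\[ R=\{(a,h)\in D\times H: hy_0=\psi(a)\}, \]
and let $M$ be a countable dense subset of $R$ containing the identity. The
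map $p\colon R\to D$ is onto. It is open by Step 1, because
\[ p\bigl(R\cap(U\times W)\bigr)=U\cap\psi^{-1}(Wy_0). \]
As $D$ is dense in $A$, this gives (F1). Property (F3) follows from Step 3
and the definition of $\tau$.

To check (F2), let $m=(a,h)\in M$ and $x=ax_0\in C$. Then
\[ Rm^{-1}=\{(b,k)\in A\times H: bx\in C,\ kf(x)=f(bx)\}. \]
This set projects openly onto $Da^{-1}$, which contains $\Gamma$ as a dense
subset. So its points with first coordinate in $\Gamma$ are dense in it. For
open $N\subseteq A\times H$ we obtain
\begin{align*}
Nm\cap M\neq\emptyset&\iff N\cap Rm^{-1}\neq\emptyset\\
&\iff kf(x)=f(\gamma x)\ \text{ for some }(\gamma,k)\in N\cap(\Gamma\times H).
\end{align*}
By (b), the last condition defines a relatively open set of points $x\in C$.
Since $x=rp(m)x_0$, property (F2) follows.
\end{proof}

\subsection{From a frame to a closed subgroup}
We now drop the assumption that $r$ is injective.

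\begin{theorem}\label{kernel}
If $r$ has an $H$-frame, then $\ker r$ is involved in $H$.
\end{theorem}

\begin{proof}
Let $M$ be a frame, $F$ its closure in $A\times H$, and $K=\ker r$. For $N$
in a countable base of $A\times H$, put
\[ \Omega_N=\{m\in F: N\cap Fm^{-1}\neq\emptyset\}=F\cap N^{-1}F. \]
This set is open in $F$, and a point $m\in M$ belongs to it exactly when $Nm$
meets $M$. By (F2) there is an open $O_N\subseteq X$ such that $\Omega_N$ and
$F\cap(rp)^{-1}(O_N)$ have the same intersection with $M$. These two open
subsets of $F$ then have the same closure, so they differ by a nowhere dense
set. Choose a dense $G_\delta$ subset $F'$ of $F$ on which they agree for all
$N$. A closed set is determined by the basic open sets it meets. Hence
\begin{equation}\label{depends}
m,m'\in F',\quad rp(m)=rp(m')\quad\Longrightarrow\quad Fm^{-1}=F(m')^{-1}.
\end{equation}

We claim that $p(F')$ is comeager in $A$. By the second half of (F1), the
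preimage in $F$ of a closed nowhere dense subset of $A$ is nowhere dense. So
meager sets have meager preimages. If $U\subseteq A$ is open and non-empty,
then $F'\cap p^{-1}(U)$ is non-meager in $F$ by the first half of (F1), and
therefore $p(F')\cap U$ is non-meager. As $p(F')$ is analytic, it has the
Baire property, and the claim follows.

Now consider the closed subgroup
\[ \Sigma=\{g\in K\times H: Fg=F\} \]
of $K\times H$. Given $k\in K$, the comeager sets $p(F')k$ and $p(F')$ meet.
So there are $m,m'\in F'$ with $p(m')=p(m)k$. By (\ref{depends}) the element
$m^{-1}m'$ belongs to $\Sigma$, and $p$ sends it to $k$. Thus $p(\Sigma)=K$.

Since $F$ contains the identity, $\Sigma\subseteq F$. Let $U$, $O$, $W$ be as
in (F3). A point $(k,h)\in\Sigma$ with $h\in W$ lies in the open set
$r^{-1}(O)\times W$. It is therefore a limit of points of $M$ from that set,
and so $k\in\overline U$. It follows that the projection $\Sigma\to H$ is an
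isomorphism of topological groups onto its image. The image is Polish, hence
closed in $H$, and it admits a continuous homomorphism onto $K$.
\end{proof}

Applied to one and the same homomorphism, Theorems \ref{getframe} and
\ref{kernel} yield nothing, since the first requires a trivial kernel. We
will apply them to different members of a continuous family.

\section{Iterated limits and closed subgroups of $G\times B^\sharp$
\label{trees}}

For a Polish group $B$, we identify $c(B)$ with the group of continuous maps
from $\N\cup\{\infty\}$ to $B$, with the compact-open topology. The
evaluations and the map $\lim\colon c(B)\to B$ are continuous homomorphisms.
There are obvious isomorphisms
\begin{equation}\label{absorb}
(B^\N)^\sharp\cong B^\sharp\cong B^\sharp\times B^\sharp.
\end{equation}

Fix Polish groups $G$ and $B$ and a continuous injective homomorphism
$j\colon G\to B$. It need not be a topological embedding. Let $T=\N^{<\N}$ be
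the set of finite sequences of natural numbers. Let $A$ be the group of all
pairs $(g,b)\in G\times B^T$ such that
\[ b(\emptyset)=j(g)\qquad\text{and}\qquad
b(t)=\lim_{i\to\infty}b(t^\frown i)\quad\text{for all }t\in T. \]
Setting $u_t(i)=b(t^\frown i)$ identifies $A$ with the subgroup of
$G\times c(B)^T$ defined by the equations
\[ \lim u_\emptyset=j(g),\qquad \lim u_{t^\frown i}=u_t(i)
\quad(t\in T,\ i\in\N). \]
We give $A$ the resulting topology, so that it is a closed subgroup of
$G\times B^\sharp$.

A {\it tree} is a subset of $T$ closed under initial segments. The trees form
a closed subset of $2^T$. For a tree $S$, put
\[ S^\uparrow=\{t\in T: \text{some $s\in S$ of the same length has
$s(n)\leq t(n)$ for all $n$}\}. \]
This is again a tree. Give $X=B^T$ the product topology, and define a
homomorphism $r_S\colon A\to X$ by
\[ r_S(g,b)(t)=\begin{cases}1_B,& t\in S^\uparrow,\\
b(t),& t\notin S^\uparrow.\end{cases} \]
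Whether $t\in S^\uparrow$ depends on the membership of only finitely many
sequences in $S$. Hence $r_S(a)$ is jointly continuous in $(S,a)$. (For
earlier uses of trees and transfinite iteration to produce actions and
Polishable subgroups of unbounded complexity, see \cite{So,FS}.)

\begin{lemma}\label{dichotomy}
If $S$ is well-founded, then $r_S$ is injective. If $S$ has an infinite
branch, then the projection $\ker r_S\to G$ is onto.
\end{lemma}

\begin{proof}
If $\beta$ is an infinite branch of $S^\uparrow$, then the members of $S$
lying coordinatewise below $\beta$ form an infinite, finitely branching tree.
By K\"onig's lemma, $S$ has an infinite branch too. So if $S$ is
well-founded, then $S^\uparrow$ is well-founded. In that case let
$(g,b)\in\ker r_S$. Then $b=1_B$ outside $S^\uparrow$. The value of $b$ at a
node is the limit of its values at the immediate successors, so induction
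over $S^\uparrow$ gives $b=1_B$ everywhere. Thus $j(g)=1_B$ and $g=1_G$.

Now let $\beta$ be an infinite branch of $S$, and put
\[ T_\beta=\{t\in T: t(n)\geq\beta(n)\text{ for all }n<\abs t\}
\subseteq S^\uparrow. \]
This set contains $\emptyset$. A node in $T_\beta$ has all but finitely many
of its immediate successors in $T_\beta$, and a node outside $T_\beta$ has
none. Given $g\in G$, let $b$ equal $j(g)$ on $T_\beta$ and $1_B$ elsewhere.
Then $(g,b)\in A$ and $r_S(g,b)=1_X$.
\end{proof}

\begin{theorem}\label{overspill}
Let $H$ be a Polish group. If $E_{r_S}$ is classifiable by $H$ for every
well-founded tree $S$, then $G$ is involved in $H$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of trees $S$ for which $r_S$ has an $H$-frame. We
check that $\mathcal S$ is analytic. Represent a countable set $M$ by a
sequence $(m_i)\in(A\times H)^\N$ in which $m_0$ is the identity. Conditions
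(F1)--(F3) are unchanged if all open sets in them, including those implicit
in the words ``dense'' and ``somewhere dense'', are taken from fixed
countable bases. They are then built, using Boolean operations and countable
quantifiers, from conditions of the forms
\[ m_i\in N,\qquad m_im_l^{-1}\in N,\qquad r_Sp(m_i)\in O, \]
where $N$ and $O$ are fixed open sets. Each of these is an open condition on
the pair $(S,(m_i))$. So $\mathcal S$ is the projection of a Borel set.

By Lemma \ref{dichotomy} and Theorem \ref{getframe}, $\mathcal S$ contains
all well-founded trees. The set of well-founded trees is not analytic
\cite[Section 27.A]{Ke}. Hence some $S\in\mathcal S$ has an infinite branch.
For this tree, Lemma \ref{dichotomy} and Theorem \ref{kernel} give
$G\inv\ker r_S\inv H$.
\end{proof}

We will supply the homomorphism $j$ by means of the following remark. Suppose
that the continuous homomorphisms from $G$ to $B$ separate points. Since
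$G\setminus\{1_G\}$ is Lindel\"of, countably many of them already do so. Thus
there is a continuous injective homomorphism from $G$ to $B^\N$.

\section{Basic sequences and closed subgroups of Banach spaces\label{basic}}

All Banach spaces below are real and separable, and are regarded as additive
Polish groups. We write $\T=\R/\Z$.

Let $z_{n,i}$, $n,i\in\N$, be pairwise distinct terms of a normalized basic
sequence in a Banach space. Let $L_0$ be the group generated by the vectors
$2^{-n}z_{n,i}$, and let $L$ be its closure. (Closed subgroups of this type
are classical; see e.g.\ \cite{ADG}.) The coefficient of $2^{-n}z_{n,i}$
defines a continuous homomorphism $k_{n,i}\colon L\to\Z$. These homomorphisms
separate the points of $L$, and for some constant $c\geq1$,
\begin{equation}\label{coeff}
\abs{k_{n,i}(z)}\leq c\,2^n\norm z\qquad(z\in L).
\end{equation}

\begin{lemma}\label{lattice}
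The following groups are topological factor-groups of $L$:
\begin{enumerate}
\item[(a)] the group $\T^\N$;
\item[(b)] every countable product of countable discrete abelian groups;
\item[(c)] every abelian Polish group, provided that for each $n$
\[ s_n=\sup\Bigl\{\sum_i\abs{k_{n,i}(z)}: z\in L_0,\ \norm z\leq1\Bigr\}
<\infty. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), send $z$ to the sequence whose $i$-th term is
$\sum_{n>i}4^{i-n}k_{n,i}(z)$ modulo $1$. This is a continuous homomorphism
by (\ref{coeff}). For any digits $d_{n,i}\in\{0,1,2,3\}$, the series
$\sum_i\sum_{n>i}d_{n,i}2^{-n}z_{n,i}$ converges absolutely to an element of
$L$. So the homomorphism is onto.

For (b) and (c), let $G$ be the group in question, with a complete invariant
metric. Choose a decreasing base $G=U_0\supseteq U_1\supseteq\dots$ of open
neighborhoods of $0$. In case (b), let the $U_n$ be subgroups. In case (c),
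let $U_n$ lie in the ball of radius $2^{-n}/s_n$ for $n\geq1$. Let
$\{g_{n,i}:i\in\N\}$ be a dense subset of $U_n$, and define a homomorphism
$\pi\colon L_0\to G$ by $\pi(2^{-n}z_{n,i})=g_{n,i}$.

If $\norm z<2^{-m}/c$, then $k_{n,i}(z)=0$ for all $n\leq m$. Consequently
$\pi(z)\in U_m$ in case (b), and $\pi(z)$ is within $\sum_{n>m}2^{-n}$ of $0$
in case (c). So $\pi$ is continuous and extends to $L$. Given $g\in G$,
choose recursively $i_m$ with $g-\sum_{n\leq m}g_{n,i_n}\in U_{m+1}$. Then
$\pi\bigl(\sum_n2^{-n}z_{n,i_n}\bigr)=g$.
\end{proof}

\begin{corollary}\label{cover}
Let $V$ be a Banach space containing an isomorphic copy of $V\oplus Z$ for
some infinite-dimensional Banach space $Z$. Then there is a Polish group $G$,
whose points are separated by continuous homomorphisms to $\Z$, such that
$V\inv G$ and $G\times\Z^\sharp\inv V$.
\end{corollary}

\begin{proof}
Form a group $L\subseteq Z$ as above, and take a continuous surjective
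homomorphism $\pi\colon L\to\T^\N$. Continuous characters separate the points
of $V$, so there is a continuous injective homomorphism
$\chi\colon V\to\T^\N$. The group
\[ G=\{(v,z)\in V\times L:\chi(v)=\pi(z)\} \]
is closed in $V\times Z$ and projects onto $V$. Its projection to $L$ is
injective, so the $k_{n,i}$ separate its points. The group $c(\Z)$ is
countable and discrete, whence $\Z^\sharp\inv Z$ by Lemma \ref{lattice}(b).
Thus $G\times\Z^\sharp\inv V\times Z\times Z\inv V\times Z\inv V$.
\end{proof}

To prove that a Banach space $V'$ is not involved in a Banach space $V$, we
use the following observation. Let $\pi$ be a continuous homomorphism from a
closed subgroup of $V$ onto $V'$. By continuity there is $\delta>0$ such
that, on the domain of $\pi$,
\begin{equation}\label{delta}
\norm z<\delta\ \Longrightarrow\ \norm{\pi(z)}<1.
\end{equation}
By openness, for every $\kappa>0$ and every bounded sequence $(v_i)$ in $V'$
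there are $\e>0$ and vectors $u_i$ in the domain of $\pi$ with
\begin{equation}\label{lift}
\norm{u_i}\leq\kappa,\qquad \pi(u_i)=\e v_i.
\end{equation}

Recall that a sequence $(y_i)$ has {\it spreading model} $(e_j)$ if, for all
scalars $a_1,\dots,a_N$, the norms $\norm{\sum_ja_jy_{i_j}}$ tend to
$\norm{\sum_ja_je_j}$ as $i_1<\dots<i_N$ tend to infinity. We need three
known facts.
\begin{enumerate}
\item[(S1)] Every normalized weakly null sequence has a basic subsequence
with a spreading model $(e_j)$. All coordinate projections of $(e_j)$ have
norm at most $1$ \cite{BL}.
\item[(S2)] Every normalized weakly null sequence has a subsequence
$(y_i)_{i\geq1}$ such that
$\norm{\sum_{i\in I}a_iy_i}\leq3\norm{\sum_ia_iy_i}$ for all finitely
supported $(a_i)$ and all sets $I$ with $\abs I\leq\min I$ \cite{Od}.
\item[(S3)] Suppose that, for each $n$, $(e^n_j)_j$ is the spreading model of
a normalized weakly null sequence in $V$. Then some seminormalized weakly
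null sequence in $V$ has a spreading model $(e_j)$ with
$\norm{\sum_ja_je^n_j}\leq2^n\norm{\sum_ja_je_j}$ for all $n$ and all scalars
\cite[Proposition 3.2]{AOST}.
\end{enumerate}

\begin{theorem}\label{spreading}
A Banach space $V$ involves $\ell_1$ if and only if either $V$ contains an
isomorphic copy of $\ell_1$, or some normalized weakly null sequence in $V$
has a spreading model not equivalent to the unit vector basis of $c_0$.
\end{theorem}

\begin{proof}
A space containing $\ell_1$ certainly involves it. Suppose instead that
$(y_i)_{i\geq1}$ is a sequence as in the second alternative, with spreading
model $(e_j)$. Put $\lambda(N)=\norm{e_1+\dots+e_N}$. By (S1),
\[ \max\Bigl\{\max_j\abs{a_j},\ \tfrac12\lambda(N)\min_j\abs{a_j}\Bigr\}
\leq\Bigl\|\sum_{j=1}^Na_je_j\Bigr\|\leq2\lambda(N)\max_j\abs{a_j}. \]
In particular, $\lambda$ is unbounded. Passing to a subsequence, we may
assume that $(y_i)$ is basic, satisfies (S2), and satisfies
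$\norm{\sum_ja_jy_{i_j}}\geq\frac12\norm{\sum_ja_je_j}$ whenever
$N\leq i_1<\dots<i_N$. Then a finite sum $z=\sum_ia_iy_i$ with
$\abs{a_i}\geq t$ for at least $N$ indices $i\geq N$ has
\[ \norm z\geq t\lambda(N)/12. \]
Choose $N_n$ with $\lambda(N_n)>12\cdot2^n$. Select pairwise distinct terms
$z_{n,i}$ of the sequence, where $z_{n,i}$ has index at least $N_n$, and form
$L_0$ and $L$. If $z\in L_0$ and $\norm z\leq1$, then for each $n$ fewer than
$N_n$ of the integers $k_{n,i}(z)$ are non-zero. By (\ref{coeff}),
$s_n\leq c\,2^nN_n$. Lemma \ref{lattice}(c) now gives $\ell_1\inv V$.

Conversely, suppose that $V$ involves $\ell_1$ but contains no copy of it.
Take $\pi$ and $\delta$ as in (\ref{delta}). Fix $n$, and apply (\ref{lift})
to the unit vector basis of $\ell_1$ with $\kappa=4^{-n}/2$. By Rosenthal's
theorem \cite{Ro}, every bounded sequence in $V$ has a weakly Cauchy
subsequence, so we may assume that $(u_i)$ is weakly Cauchy. The vectors
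$w_i=u_{2i}-u_{2i+1}$ are weakly null and have norms at most $4^{-n}$. Their
norms are bounded away from $0$, because $\norm{\pi(w_i)}=2\e$. If
$N\geq1/\e$, then by (\ref{delta}) every sum of $N$ distinct $w_i$ has norm
at least $\delta$. Pass to a subsequence along which $\norm{w_i}$ converges
and $(w_i/\norm{w_i})$ has a spreading model $(e^n_j)_j$. Then
\[ \norm{e^n_1+\dots+e^n_N}\geq4^n\delta. \]
Having done this for all $n$, take the spreading model $(e_j)$ given by (S3).
The norms $\norm{e_1+\dots+e_N}$ are unbounded, so $(e_j)$ is not equivalent
to the basis of $c_0$. Normalizing the sequence which generates it only
multiplies its norm by a constant.
\end{proof}

Let $T^*$ denote Tsirelson's original space \cite{CS}. It is reflexive and
isomorphic to its square. It has a normalized unconditional basis such that
$\norm{x_1+\dots+x_N}\leq2\max_j\norm{x_j}$ whenever $x_1,\dots,x_N$ are
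successive blocks supported beyond the $N$-th coordinate.

\begin{proposition}\label{tsirelson}
Neither of the spaces $c_0$ and $T^*$ is involved in the other.
\end{proposition}

\begin{proof}
Suppose that $T^*\inv c_0$. Apply (\ref{lift}) to the basis of $T^*$ with
$\kappa=\delta/4$. We may assume that $(u_i)$ converges coordinatewise. By a
gliding hump argument, $(u_{2i}-u_{2i+1})$ has a subsequence all of whose
finite sums have norm less than $\delta$. Its image under $\pi$ is a
seminormalized block sequence whose finite sums are bounded, by
(\ref{delta}). By unconditionality it spans a copy of $c_0$, contradicting
the reflexivity of $T^*$.

Suppose that $c_0\inv T^*$. We use a simple instance of the concentration
argument of \cite{BLS}. Let $v_i\in c_0$ consist of $i$ ones followed by
zeros, and apply (\ref{lift}) with $\kappa=\delta/5$. Along a subsequence,
$u_i$ converges weakly to some $u$, and $\norm{u_i-u}\leq2\delta/5$. For any
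$N$ we can choose $i_1<\dots<i_{2N}$ so that the vectors $u_{i_j}-u$ are as
close as we like to successive blocks supported beyond $2N$. Then
$z=\sum_{j=1}^N(u_{i_{N+j}}-u_{i_j})$ has norm less than $\delta$, whereas
$\norm{\pi(z)}=N\e$. For $N\geq1/\e$ this contradicts (\ref{delta}).
\end{proof}

\section{Borel reducibility\label{borel}}

We use the theorem of Mackey and Hjorth in the following form. (See
\cite[Theorem 2.3.5]{BK} and \cite[Section 3.5]{Gao}.)

\begin{theorem}[Mackey, Hjorth]\label{mackey}
If $G\inv H$, then for every Borel $G$-space $X$ there is a Borel $H$-space
$Y$ such that $E^X_G$ and $E^Y_H$ are Borel reducible to each other. \qed
\end{theorem}

In particular, $E^Y_H$ is Borel if $E^X_G$ is. Here is the most general form
of our converse.

\begin{theorem}\label{relative}
Let $G$, $B$ and $H$ be Polish groups, and suppose that continuous
homomorphisms from $G$ to $B$ separate the points of $G$. The following are
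equivalent:
\begin{enumerate}
\item[(i)] $G\times B^\sharp\inv H$;
\item[(ii)] $G\times B^\sharp\preceq H$;
\item[(iii)] every orbit equivalence relation of $G\times B^\sharp$ which is
Borel is classifiable by $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{mackey} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)
is trivial. Assume (iii), and write $G_1=G\times B^\sharp$ and $B_1=B^\N$.
Continuous homomorphisms to $B$ separate the points of $G_1$, so there is a
continuous injective homomorphism $j\colon G_1\to B_1$. Apply the
construction of Section \ref{trees} to $j$. The resulting group $A$ is a
closed subgroup of $G_1\times B_1^\sharp$, which is isomorphic to $G_1$ by
(\ref{absorb}).

For a well-founded tree $S$ the relation $E_{r_S}$ is Borel, since $r_S$ is
injective. By Theorem \ref{mackey} it reduces to a Borel orbit equivalence
relation of $G_1$, and so it is classifiable by $H$. Theorem \ref{overspill}
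yields $G_1\inv H$.
\end{proof}

Taking the first factor to be trivial, we obtain the result announced in the
Introduction.

\begin{theorem}\label{main}
For all Polish groups $G$ and $H$, one has $G^\sharp\preceq H$ if and only if
$G^\sharp\inv H$. If $G^\sharp$ is not involved in $H$, then some Borel orbit
equivalence relation of $G^\sharp$ is not classifiable by $H$. \qed
\end{theorem}

Thus $G\preceq H$ is equivalent to $G\inv H$ whenever $G^\sharp\inv G$. This
applies to the countable power of a free group of rank two, which involves
every countable product of countable groups. It also applies to $S_\infty$,
because $S_\infty^\sharp$ is non-archimedean, and so we recover the
consequence of \cite{Hj2} mentioned in the Introduction.

\begin{example}
Neither of the two operations in $G^\sharp$ can be omitted. Let $G=\Z/2\Z$.
The group $G^\N$ is compact, so its orbit equivalence relations are
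classifiable by the trivial group. The group $c(G)$ is countable and locally
finite, so its orbit equivalence relations are hyperfinite. They are
therefore classifiable by $\bigoplus_\N\Z/3\Z$, which does not involve $G$.
\end{example}

Every property of Polish groups that passes to closed subgroups and
factor-groups is consequently detected by Borel reducibility, in the
following sense.

\begin{corollary}
Let $\mathcal D$ be a class of Polish groups which contains every group
involved in one of its members. If a Polish group $G$ is not in $\mathcal D$,
then some orbit equivalence relation of $G^\sharp$ is not classifiable by any
group in $\mathcal D$.
\end{corollary}

\begin{proof}
There is an orbit equivalence relation of $G^\sharp$ to which all the others
reduce \cite[Section 2.6]{BK}. If it is classifiable by $H$, then
$G\inv G^\sharp\inv H$, and so $H\notin\mathcal D$.
\end{proof}

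For a large class of Banach spaces the converse to Theorem \ref{mackey} holds
as it stands.

\begin{theorem}\label{banach}
Let $V$ be a separable Banach space containing an isomorphic copy of
$V\oplus Z$ for some infinite-dimensional Banach space $Z$; for instance, let
$V\cong V\oplus V$ be non-zero. Then for every Polish group $H$, one has
$V\preceq H$ if and only if $V\inv H$.
\end{theorem}

\begin{proof}
Suppose that $V\preceq H$, and let $G$ be given by Corollary \ref{cover}.
Then $G\times\Z^\sharp\preceq H$ by Theorem \ref{mackey}. Theorem
\ref{relative} with $B=\Z$ gives $V\inv G\times\Z^\sharp\inv H$. The other
implication is Theorem \ref{mackey}.
\end{proof}

Together with Proposition \ref{tsirelson}, this shows that Banach spaces are
not linearly ordered by classification strength.

\begin{corollary}
Each of the spaces $c_0$ and $T^*$ has an orbit equivalence relation which is
not classifiable by the other. \qed
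\end{corollary}

We turn to universality for abelian groups. Gao and Pestov proved that every
abelian Polish group is involved in $\ell_1$ \cite[Theorem 4.3]{GP}. The
sufficient condition which this provides is also necessary.

\begin{corollary}\label{abelian}
A Polish group $H$ classifies all orbit equivalence relations of abelian
Polish groups if and only if it involves $\ell_1$. It is enough for $H$ to
classify those which are Borel.
\end{corollary}

\begin{proof}
The group $\ell_1^\sharp$ is abelian and involves $\ell_1$. Apply Theorem
\ref{main} in one direction, and the result just quoted together with Theorem
\ref{mackey} in the other.
\end{proof}

For a separable Banach space $V$, let $\mathcal F(V)$ be the Effros Borel
space of closed subsets of $V$, and let $E_V$ be the orbit equivalence
relation of the translation action on it. By \cite[Theorem 4.5]{GP}, every
abelian orbit equivalence relation is Borel reducible to $E_{\ell_1}$.

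\begin{theorem}\label{universal}
For a separable Banach space $V$ the following are equivalent:
\begin{enumerate}
\item[(i)] every orbit equivalence relation of an abelian Polish group is
Borel reducible to $E_V$;
\item[(ii)] every Borel orbit equivalence relation of an abelian Polish group
is classifiable by $V$;
\item[(iii)] $V$ involves $\ell_1$;
\item[(iv)] $V$ contains an isomorphic copy of $\ell_1$, or a normalized
weakly null sequence with a spreading model not equivalent to the unit vector
basis of $c_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, (ii)$\Rightarrow$(iii) is
Corollary \ref{abelian}, and (iii)$\Leftrightarrow$(iv) is Theorem
\ref{spreading}. Assume (iii), and let $\pi$ be a continuous homomorphism
from a closed subgroup $L$ of $V$ onto $\ell_1$. Since $\pi$ is open, the map
$Q\mapsto\pi^{-1}(Q)$ from $\mathcal F(\ell_1)$ to $\mathcal F(V)$ is Borel.
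It takes translates to translates. Conversely, if
$\pi^{-1}(Q')=\pi^{-1}(Q)+z$ and these sets are non-empty, then $z\in L$ and
$Q'=Q+\pi(z)$. So the map reduces $E_{\ell_1}$ to $E_V$, which proves (i).
\end{proof}

This settles the problems with which \cite{GP} ends.

\begin{corollary}
For $1<p<\infty$, the relation $E_{\ell_p}$ is universal among orbit
equivalence relations of abelian Polish groups. On the other hand, some Borel
orbit equivalence relation of an abelian Polish group is not classifiable by
$c_0$.
\end{corollary}

\begin{proof}
The unit vector basis of $\ell_p$ is weakly null and is its own spreading
model. The space $c_0$ does not contain $\ell_1$, and every normalized weakly
null sequence in it has a subsequence equivalent to its unit vector basis.
\end{proof}

We leave two questions open. Is the conclusion of Theorem \ref{banach} true
for every infinite-dimensional separable Banach space, including the
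hereditarily indecomposable ones? And what is the least Borel complexity of
an abelian orbit equivalence relation that is not classifiable by $c_0$? The
proof of Theorem \ref{overspill} gives no explicit bound.

\begin{thebibliography}{99}

\bibitem{Al1} S. Allison,
{\it Classification strength of Polish groups: involving $S_\infty$,}
arXiv:2304.00139.

\bibitem{Al2} S. Allison,
{\it Countable Borel treeable equivalence relations are classifiable by
$\ell_1$,} arXiv:2305.01049.

\bibitem{AP} S. Allison and A. Panagiotopoulos,
{\it Dynamical obstructions to classification by (co)homology and other
TSI-group invariants,} Trans. Amer. Math. Soc. {\bf 374} (2021), 8793--8811.

\bibitem{ADG} F.D. Ancel, T. Dobrowolski, and J. Grabowski,
{\it Closed subgroups in Banach spaces,} Studia Math. {\bf 109} (1994),
277--290.

\bibitem{AOST} G. Androulakis, E. Odell, Th. Schlumprecht, and
N. Tomczak-Jaegermann,
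{\it On the structure of the spreading models of a Banach space,}
Canad. J. Math. {\bf 57} (2005), 673--707.

\bibitem{BLS} F. Baudier, G. Lancien, and Th. Schlumprecht,
{\it The coarse geometry of Tsirelson's space and applications,}
J. Amer. Math. Soc. {\bf 31} (2018), 699--717.

\bibitem{BL} B. Beauzamy and J.-T. Laprest\'e,
Mod\`eles \'etal\'es des espaces de Banach, Hermann, Paris, 1984.

\bibitem{BK} H. Becker and A.S. Kechris,
The Descriptive Set Theory of Polish Group Actions,
London Math. Soc. Lecture Note Ser. {\bf 232}, Cambridge University Press,
1996.

\bibitem{CS} P.G. Casazza and T.J. Shura,
Tsirelson's Space, Lecture Notes in Math. {\bf 1363}, Springer, 1989.

\bibitem{DZ} L. Ding and Y. Zheng,
{\it On equivalence relations induced by locally compact abelian Polish
groups,} arXiv:2209.12167.

\bibitem{Ef} E.G. Effros,
{\it Transformation groups and $C^*$-algebras,} Ann. of Math. {\bf 81}
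(1965), 38--55.

\bibitem{FS} I. Farah and S. Solecki,
{\it Borel subgroups of Polish groups,} Adv. Math. {\bf 199} (2006),
499--541.

\bibitem{Gao} S. Gao,
Invariant Descriptive Set Theory, CRC Press, Boca Raton, 2009.

\bibitem{GP} S. Gao and V. Pestov,
{\it On a universality property of some abelian Polish groups,}
Fund. Math. {\bf 179} (2003), 1--15; arXiv:math/0205291.

\bibitem{Hj1} G. Hjorth,
Classification and Orbit Equivalence Relations,
Math. Surveys Monogr. {\bf 75}, Amer. Math. Soc., 2000.

\bibitem{Hj2} G. Hjorth,
{\it Vaught's conjecture on analytic sets,} J. Amer. Math. Soc. {\bf 14}
(2001), 125--143.

\bibitem{Ke} A.S. Kechris,
Classical Descriptive Set Theory, Graduate Texts in Math. {\bf 156},
Springer, 1995.

\bibitem{LP} M. Lupini and A. Panagiotopoulos,
{\it Games orbits play and obstructions to Borel reducibility,}
Groups Geom. Dyn. {\bf 12} (2018), 1461--1483.

\bibitem{Od} E. Odell,
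{\it On Schreier unconditional sequences,} Contemp. Math. {\bf 144} (1993),
197--201.

\bibitem{Ro} H.P. Rosenthal,
{\it A characterization of Banach spaces containing $\ell^1$,}
Proc. Nat. Acad. Sci. U.S.A. {\bf 71} (1974), 2411--2413.

\bibitem{So} S. Solecki,
{\it Equivalence relations induced by actions of Polish groups,}
Trans. Amer. Math. Soc. {\bf 347} (1995), 4765--4777.

\bibitem{Wa} R. Wang,
{\it Comparisons of benchmark equivalence relations,} arXiv:2610.35025.

\end{thebibliography}
\end{document}
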